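\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\I}{{\bf 1}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\eps}{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{\bfseries Sharp conditions for $L^1$-Wasserstein contraction of SDEs with L\'evy noises}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the estimate $W_1(\delta_xP_t,\delta_yP_t)\le ce^{-\lambda t}|x-y|$ for the equation
$$dX_t=b(X_t)\,dt+dZ_t,$$
where $Z$ is a pure jump L\'evy process with L\'evy measure $\nu$, and $b$ is one-sided Lipschitz with constant $K_1$ and dissipative at long distances. For absolutely continuous $\nu$, the estimate holds for all such drifts if and only if $K_1<\nu(\R^d)$. For arbitrary $\nu$, we find the exact threshold for contraction in a concave distance that is linear near the origin. It is infinite for every non-degenerate stable noise. For $C^1$ drifts that are regular at infinity, the estimate holds without any smoothness or growth condition on $\nu$: in dimension one, it holds for all such drifts if and only if $\nu$ is infinite. Counterexamples show that the latter result does not extend to Lipschitz drifts, and that the known logarithmic condition for H\"older drifts cannot be dropped.
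\end{abstract}

\section{Introduction and Main Results}

Let $Z=(Z_t)_{t\ge0}$ be a pure jump L\'evy process on $\R^d$ with L\'evy measure $\nu$. We consider the stochastic differential equation (SDE)
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+dZ_t,\quad X_0=x\in\R^d .
\end{equation}
For $K_1\ge0$ and $K_2,l_0>0$, let $\mathscr B(K_1,K_2,l_0)$ be \emph{the class of Borel drifts $b$ for which \eqref{sde} has a non-explosive strong solution $X^x$ for every $x$, and
\begin{equation}\label{drift}
\<b(x)-b(y),x-y\>\le\begin{cases}K_1|x-y|^2,&|x-y|<l_0;\\-K_2|x-y|^2,&|x-y|\ge l_0.\end{cases}
\end{equation}}%
By \eqref{drift} the solution is unique, and it exists automatically if $b$ is continuous. Its semigroup is denoted by $(P_t)_{t\ge0}$.

By a \emph{modulus} we mean a continuous, strictly increasing and concave function $\psi$ on $[0,\infty)$ with $\psi(0)=0$. We put
$$W_\psi(\mu_1,\mu_2)=\inf_\Pi\int\psi(|x-y|)\,\Pi(dx,dy),$$
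where $\Pi$ runs over the couplings of $\mu_1$ and $\mu_2$, and we write $W_1$ when $\psi(r)=r$. The question of this paper is which noises yield constants $c,\lambda>0$ such that
\begin{equation}\label{W1}
W_1(\delta_xP_t,\delta_yP_t)\le ce^{-\lambda t}|x-y|,\quad x,y\in\R^d,\ t>0 .
\end{equation}

For Brownian noise, \eqref{W1} is due to Eberle \cite{E}. In the jump case it was proved by Wang \cite{W} for noises with a rotationally invariant stable component, and by Majka \cite{M2} for rotationally invariant noises with many small jumps. Luo and Wang \cite{LW} removed the symmetry. With
$$J(s)=\inf_{|x|=s}\,[\nu\wedge(\delta_x*\nu)](\R^d),$$
their Theorem 1.1(a) gives \eqref{W1} provided that, for some $\alpha\in[0,1)$ and $\theta>0$,
\begin{equation}\label{LW}
\liminf_{s\to0}J(s)\,s^{\alpha}\big(\log\tfrac1s\big)^{-1-\theta}>0 .
\end{equation}
In that theorem the first line of \eqref{drift} may be relaxed to $K_1|x-y|^{1+\beta}$ with $\beta\in[1-\alpha,1]$. Their more general Theorem 4.2 still needs $\int_0\frac{ds}{sJ(s)}<\infty$. The method was developed further in \cite{LiW,LSW,LMW}. To our knowledge, the versions of \eqref{W1} obtained in this way all require an infinite L\'evy measure with a quantitative lower bound on its small jumps, and \cite[Remark 1.6]{M1} suggests that many small jumps are needed for \eqref{W1}. Much milder conditions are known to give exponential ergodicity with a prefactor that does not vanish as $y\to x$; see \cite{K2,M1,LMW}. Such estimates, including those in total variation, are not treated here.

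\subsection{The threshold for one-sided Lipschitz drifts}

For a measure $\mu$ on $\R^d$ and $\delta>0$, define
$$\Lambda_\delta(\mu)=\inf\Big\{\int\big(1-\<e,\nabla g\>\big)\,d\mu:\ |e|=1,\ g\in C^1(\R^d),\ |\nabla g|\le1,\ |g|\le\delta\Big\}.$$
This quantity increases as $\delta$ decreases. Set
$$\Lambda(\nu)=\lim_{\delta\to0}\Lambda_\delta(\nu),\qquad \Lambda^*(\nu)=\min_{|e|=1}\nu\big(\{z:\<e,z\>\ne0\}\big).$$
The minimum is attained, by Fatou's lemma. Roughly speaking, $\Lambda(\nu)$ is the rate at which the jumps average out the gradient of a uniformly small function. Our first main result reads as follows.

\begin{theorem}\label{th1}
Let $K_1\ge0$ and $K_2,l_0>0$, and let $\nu$ be any L\'evy measure.
\begin{itemize}
\item[\rm(a)] The following two statements are equivalent.
\begin{itemize}
\item[\rm(i)] $K_1<\Lambda(\nu)$.
\item[\rm(ii)] There are $\lambda>0$ and a modulus $\psi$, with $\psi(r)=r$ near $0$ and $\inf_{r>0}\psi(r)/r>0$, such that for all $b\in\mathscr B(K_1,K_2,l_0)$,
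$$W_\psi(\delta_xP_t,\delta_yP_t)\le e^{-\lambda t}\psi(|x-y|),\quad x,y\in\R^d,\ t>0.$$
\end{itemize}
In this case \eqref{W1} holds with constants depending only on $\nu,K_1,K_2,l_0$.
\item[\rm(b)] If $K_1\ge\Lambda^*(\nu)$, then \eqref{W1} fails for some smooth $b\in\mathscr B(K_1,K_2,l_0)$ with bounded and uniformly continuous gradient.
\end{itemize}
\end{theorem}

The threshold is easy to estimate. Let $\nu^{\rm ac}$ be the absolutely continuous part of $\nu$.

\begin{proposition}\label{p-L}
{\rm(1)} We have
$$\liminf_{s\to0}J(s)=\nu^{\rm ac}(\R^d)\le\Lambda(\nu)\le\Lambda^*(\nu).$$
The first inequality is an equality if $d=1$, and both are equalities if $\nu=\nu^{\rm ac}$.

{\rm(2)} Suppose that $\nu(A)\ge\int_{S^{d-1}}\int_0^\infty\I_A(r\theta)\rho(\theta,r)\,dr\,\sigma(d\theta)$ for all Borel sets $A$, where $\sigma$ is a finite measure and $\rho\ge0$. Then
$$\Lambda(\nu)\ge\frac12\inf_{|e|=1}\int_{S^{d-1}}\int_0^\infty\<e,\theta\>^2\rho(\theta,r)\,dr\,\sigma(d\theta).$$
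\end{proposition}

The next statement follows at once from these two results.

\begin{corollary}\label{c-ac}
If $K_1<\liminf_{s\to0}J(s)$, then \eqref{W1} holds for all $b\in\mathscr B(K_1,K_2,l_0)$. If $\nu$ is absolutely continuous, then \eqref{W1} holds for all $b\in\mathscr B(K_1,K_2,l_0)$ if and only if $K_1<\nu(\R^d)$.
\end{corollary}

Some comments are in order. First, for $\beta=1$ the growth condition \eqref{LW} is replaced by a single inequality, which cannot be improved. The gamma process, for which $J(s)\sim\log(1/s)$, is now covered for every $K_1$. So is a compound Poisson process with any jump density and with rate above $K_1$, even if it has no small jumps at all.

Second, $\nu$ may be singular, in which case $\liminf_{s\to0}J(s)=0$. By Proposition \ref{p-L}(2), $\Lambda(\nu)=\infty$ for every (truncated or tempered) $\alpha$-stable process with $\alpha\in(0,2)$ whose spectral measure is not carried by a hyperplane. This includes stable noise with independent coordinates, for which Wasserstein estimates with smooth drift and $\alpha>1$ appear in \cite{DZ}.

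Third, the constants in \cite[Theorem 1.1(a)]{LW} depend on $b$ only through the parameters of the drift condition. The following example shows that in this form the theorem is false for $\theta=0$ whenever $\beta=1-\alpha<1$. Hence $\beta=1$ is the only exponent for which the logarithm can be dropped from the borderline condition.

\begin{example}\label{ex-holder}
Let $d=1$, $\beta\in(0,1)$, $\alpha=1-\beta$ and $\nu(dz)=|z|^{-1-\alpha}\log(1/|z|)\I_{\{|z|<1/2\}}\,dz$, so that $J(s)\asymp s^{-\alpha}\log(1/s)$ near $0$. There are smooth drifts $b_\eps$ that satisfy \eqref{drift} with $K_1|x-y|^{1+\beta}$ in the first line and with $K_1,K_2,l_0$ independent of $\eps$, and whose semigroups satisfy
$$\lim_{\eps\to0}\,\sup_{x\ne y}\frac{W_1(\delta_xP^\eps_1,\delta_yP^\eps_1)}{|x-y|}=\infty .$$
\end{example}

\subsection{Noises without any regularity}

Theorem \ref{th1}(b) suggests that \eqref{W1} might hold for all drifts satisfying \eqref{drift} exactly when $\Lambda^*(\nu)=\infty$, that is, when $\nu$ has infinite mass off every hyperplane through the origin. By Corollary \ref{c-ac} this is true for absolutely continuous $\nu$. We now turn to general $\nu$, which may be purely atomic and arbitrarily sparse.

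Following Kulik \cite{K1}, we say that $\nu$ satisfies the \emph{wide cone condition} if for every unit vector $e$ there is $a>0$ with $\nu(\{z:|\<e,z\>|\ge a|z|\})=\infty$. For $d=1$ this only means that $\nu(\R)=\infty$.

\begin{theorem}\label{th2}
Let $\nu$ satisfy the wide cone condition, and let $b\in\mathscr B(K_1,K_2,l_0)\cap C^1$ for some $K_1,K_2,l_0$. Assume one of the following:
\begin{itemize}
\item[\rm(S1)] $\nabla b$ is bounded and uniformly continuous;
\item[\rm(S2)] there is $K_3>0$ such that $\<\nabla b(x)v,v\>\le-K_3|v|^2$ for all $v\in\R^d$ and all $x$ outside some closed ball $B_*$ centred at $0$.
\end{itemize}
Then \eqref{W1} holds with some $c,\lambda>0$.
\end{theorem}

For instance, (S2) holds for the double well drift $b(x)=x-|x|^2x$. No moment of $\nu$ is assumed. Together with Theorem \ref{th1}(b) we obtain a complete answer in the following case.

\begin{corollary}
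Let $d=1$, or more generally let the coordinates of $Z$ be independent. Then \eqref{W1} holds for every drift as in Theorem $\ref{th2}$ if and only if each coordinate of $Z$ has an infinite L\'evy measure.
\end{corollary}

In full generality the suggested equivalence is false. The smoothness of $b$ cannot be weakened to Lipschitz continuity, and the wide cone condition cannot be weakened to $\Lambda^*(\nu)=\infty$.

\begin{example}\label{ex-lac}
Let $a_j=100^{-j^2}$. In each of the following cases $\Lambda^*(\nu)=\infty$, and there is a drift $b$ satisfying \eqref{drift} such that for all $t>0$,
\begin{equation}\label{grow}
\sup_{x\ne y}\frac{W_1(\delta_xP_t,\delta_yP_t)}{|x-y|}\ge e^{(1-\pi^2/12)t}.
\end{equation}
\begin{itemize}
\item[\rm(a)] $d=1$, $\nu=\sum_{j\ge1}(\delta_{a_j}+\delta_{-a_j})$, and $b$ is $1$-Lipschitz.
\item[\rm(b)] $d=2$, $\nu=\sum_{j\ge1}(\delta_{z_j}+\delta_{-z_j})$ with $z_j=(a_j,a_j^2)$, and $b$ satisfies {\rm(S1)}.
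\end{itemize}
\end{example}

What remains open is an exact criterion for \eqref{W1} over the whole class $\mathscr B(K_1,K_2,l_0)$ when $\Lambda(\nu)\le K_1<\Lambda^*(\nu)$. In this range we only prove that statement (ii) of Theorem \ref{th1} fails.

We indicate the origin of the methods. Concave distances go back to \cite{CW,E}, and optimal transport of jumps with concave costs is used in \cite{M1,KMM}. We work on the dual side and estimate the optimal cost without constructing a coupling. The test functions in $\Lambda_\delta$ resemble those of \cite{AM} on the differentiability of Lipschitz functions with respect to singular measures. Theorem \ref{th2} uses the fact that a drift turns the randomness of the jump times into randomness in space, which was exploited for non-degenerate drifts in \cite{NS,K1,K2}. Its last step follows the scheme of \cite{HM,HMS}.

The paper is organized as follows. Section \ref{s2} estimates the cost of a single jump. Theorems \ref{th1} and \ref{th2} are proved in Sections \ref{s3} and \ref{s4}, and the examples in Section \ref{s5}. Proposition \ref{p-L} is proved in the appendix.

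\section{Transport of a single jump}\label{s2}

\subsection{Preliminaries}

We write $[f]_\psi=\sup_{x\ne y}|f(x)-f(y)|/\psi(|x-y|)$, and $\Lip f$ when $\psi(r)=r$. By the Kantorovich--Rubinstein theorem \cite[Theorem 1.14]{V},
\begin{equation}\label{dual}
W_\psi(\mu_1,\mu_2)=\sup\{\mu_1(f)-\mu_2(f):\ f\text{ bounded},\ [f]_\psi\le1\}.
\end{equation}

Let $\Phi(r)=K_1r$ for $r<l_0$ and $\Phi(r)=-K_2r$ for $r\ge l_0$. The distance $r_t$ between two solutions driven by the same path is absolutely continuous, and \eqref{drift} gives
\begin{equation}\label{sync}
r_t'\le\Phi(r_t)\ \text{ a.e.},\qquad r_t\le e^{K_1t}r_0,\qquad r_t\le l_0\vee(e^{-K_2t}r_0).
\end{equation}

\begin{lemma}\label{l-glue}
Let $|e|=1$ and $g\in C^1(\R^d)$ with $|\nabla g|\le1$ and $|g|\le\delta$. There is $\tilde g\in C^1(\R^d)$ with $|\nabla\tilde g|\le1$, $|\tilde g|\le4\delta$ and
$$0\le1-\<e,\nabla\tilde g(z)\>\le\big(1-\<e,\nabla g(z)\>\big)\I_{\{|z|>\delta\}}.$$
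\end{lemma}

\begin{proof}
Take $\zeta\in C^1(\R)$ with $0\le\zeta'\le1$, $|\zeta|\le3\delta$ and $\zeta(s)=s$ for $|s|\le2\delta$. Put $\tilde g(z)=g(z)+\zeta(\<e,z\>-g(z))$. Then $\nabla\tilde g=(1-\zeta')\nabla g+\zeta'e$, where $\zeta'$ is evaluated at $\<e,z\>-g(z)$ and so equals $1$ for $|z|\le\delta$.
\end{proof}

\subsection{The distance function}

Fix $\Lambda_0\in(0,\Lambda(\nu))$. Choose $\delta\in(0,l_0]$ and then $R>\delta$ such that
$$\Lambda_{4\delta}(\nu)-2\nu(\{|z|>R\})\ge\Lambda_0 .$$
Let $\mu$ be the restriction of $\nu$ to $\{\delta<|z|\le R\}$, and let $m=\mu(\R^d)<\infty$. By Lemma \ref{l-glue}, $\Lambda_\delta(\mu)\ge\Lambda_0$. The choice $g=0$ shows that $\Lambda_0\le m$. Put
$$\gamma=\frac{\Lambda_0\delta}{2m}\le\frac\delta2,\qquad c_1=\frac1\gamma\log\frac{3l_0}\delta\ge\frac2\delta,\qquad L=l_0+2R,\qquad q=e^{-c_1L},$$
and define $\psi$ by $\psi(0)=0$ and
\begin{equation}\label{psi}
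\psi'(r)=\exp\big(-c_1(r\wedge L-\delta/2)^+\big).
\end{equation}
Then $\psi$ is a $C^1$ modulus, $\psi(r)=r$ on $[0,\delta/2]$, and $q\le\psi'\le1$. Finally, let
$$Qf(x)=\int f(x+z)\,\mu(dz),\qquad H(r)=\Lambda_0\,r\psi'(r)\I_{\{r<l_0\}}.$$
The next lemma is the key to Theorem \ref{th1}.

\begin{lemma}\label{l-jump}
If $[f]_\psi\le1$ and $|x-y|=r$, then $Qf(x)-Qf(y)\le m\psi(r)-H(r)$.
\end{lemma}

\begin{proof}
Only the case $0<r<l_0$ needs a proof.

\emph{Step $1$.} Let $F$ be $s$-Lipschitz with values in an interval of length $2\delta s$. We claim that for $|e|=1$ and $h>0$,
\begin{equation}\label{quot}
\int\big(F(z+he)-F(z)\big)\,\mu(dz)\le sh(m-\Lambda_0).
\end{equation}
By mollifying and subtracting a constant, we may assume that $F\in C^1$ and $|F|\le\delta s$. Then $g(z)=(sh)^{-1}\int_0^hF(z+ue)\,du$ is admissible in the definition of $\Lambda_\delta(\mu)$, and $\<e,\nabla g(z)\>=(F(z+he)-F(z))/(sh)$. This gives \eqref{quot}.

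\emph{Step $2$.} We may assume that $y=0$, $x=re$ and $\inf_{|z|\le R}f(z)=0$. Set
$$(\rho,h)=\begin{cases}(r,r),&r\le\delta;\\(r-\gamma,\delta),&r>\delta,\end{cases}\qquad s=\psi'(\rho),\qquad a=\psi(\rho)-s\rho .$$
In both cases $0\le r-\rho\le h\le r\wedge\delta$. By concavity, $\psi(u)\le a+su$ for all $u\ge0$. Hence the $s$-Lipschitz function
$$F_0(p)=\inf_{|z|\le R}\big(f(z)+s|p-z|\big)$$
satisfies $F_0\ge f-a$ on $\R^d$. Consider the levels $A_-=s(r-h)$ and $A_+=\psi(r+2R)-a$. Since $r+2R\le L$, \eqref{psi} gives $\psi(r+2R)-\psi(\rho)\le s(\delta/2+1/c_1)\le s\delta$. Therefore
$$A_+-A_-=\psi(r+2R)-\psi(\rho)+s\big(h-(r-\rho)\big)\in[0,2\delta s].$$
Let $F=(F_0\vee A_-)\wedge A_+$. For $|z|\le R$ we have $f(z)\ge0$ and $f(z+re)\le\psi(r+2R)$, and so
$$F(z+(r-h)e)\le f(z)+s(r-h),\qquad F(z+re)\ge f(z+re)-a .$$
Applying \eqref{quot} to $F(\cdot+(r-h)e)$, we get
$$Qf(x)-Qf(y)\le m(a+sr)-sh\Lambda_0\le m\psi(r)-s\big(\Lambda_0h-m(r-\rho)\big).$$
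If $r\le\delta$, the subtracted term is $H(r)$. If $r>\delta$, then $\rho\ge\delta/2$, so $s=e^{c_1\gamma}\psi'(r)=3l_0\psi'(r)/\delta$. The subtracted term is then $s\Lambda_0\delta/2\ge H(r)$.
\end{proof}

\section{Contraction for one-sided Lipschitz drifts}\label{s3}

\subsection{Sufficiency}

\begin{proof}[Proof of Theorem $\ref{th1}${\rm(a)}, {\rm(i)} implies {\rm(ii)}]
Take $\Lambda_0\in(K_1,\Lambda(\nu))$, use the notation of Section \ref{s2}, and set
$$\lambda=q\,\big[(\Lambda_0-K_1)\wedge K_2\big].$$
Since $r\psi'(r)\ge q\psi(r)$, we have
\begin{equation}\label{gen}
\Phi(r)\psi'(r)-H(r)\le-\lambda\psi(r),\quad r\ge0 .
\end{equation}

Let $Z^0$ be the sum of the jumps of $Z$ with size in $\{\delta<|z|\le R\}$, and let $n_t$ be their number up to time $t$. Let $\xi^x$ solve \eqref{sde} with $Z$ replaced by $Z-Z^0$. This solution exists because it agrees with $X^x$ up to time $t$ on the event $\{n_t=0\}$, which has positive probability and is independent of $Z-Z^0$.

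For bounded $f$ with $[f]_\psi\le1$, put $u^n_t(x)=\Ee[f(X^x_t)\I_{\{n_t<n\}}]$. Conditioning on the first jump of $Z^0$ gives
$$u^{n+1}_t(x)=e^{-mt}\,\Ee f(\xi^x_t)+\int_0^te^{-ms}\,\Ee\big[Qu^n_{t-s}(\xi_s^x)\big]\,ds .$$
We show by induction that $[u^n_t]_\psi\le e^{-\lambda t}$ for all $t\ge0$. This is clear for $u^0=0$. Suppose it holds for $n$, and let $r_s=|\xi^x_s-\xi^y_s|$. By Lemma \ref{l-jump},
$$e^{\lambda t}\big(u^{n+1}_t(x)-u^{n+1}_t(y)\big)\le\Ee\Big[e^{(\lambda-m)t}\psi(r_t)+\int_0^te^{(\lambda-m)s}\big(m\psi(r_s)-H(r_s)\big)\,ds\Big].$$
By \eqref{sync} and \eqref{gen}, the expression in brackets is pathwise nonincreasing in $t$. Hence it is at most $\psi(|x-y|)$, which completes the induction. Letting $n\to\infty$ and using \eqref{dual}, we obtain (ii). As $qr\le\psi(r)\le r$, \eqref{W1} holds with $c=1/q$.
\end{proof}

\subsection{Necessity}

Take $\chi\in C^\infty(\R)$ such that $\chi'$ has compact support, $0\le\chi'\le1$, $\chi(s)=s$ near $0$, and $|\chi|\le K_2l_0/(2K_1+4K_2)$. For $|e|=1$ and $a\in\R$, define
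\begin{equation}\label{bad}
b(x)=-2K_2x+(K_1+2K_2)\chi(\<e,x\>)e-ae .
\end{equation}
This drift is smooth and satisfies (S1). It belongs to $\mathscr B(K_1,K_2,l_0)$ because, with $r=|x-y|$,
$$\<b(x)-b(y),x-y\>\le-2K_2r^2+\min\{(K_1+2K_2)r^2,\ K_2l_0r\}.$$

\begin{proof}[Proof of Theorem $\ref{th1}${\rm(a)}, {\rm(ii)} implies {\rm(i)}]
We may assume that $\Lambda(\nu)<\infty$. Let $\psi(r)=r$ on $[0,r_1]$, and let $\eps>0$. By Lemma \ref{l-glue} with $\delta=r_1/8$, there are a unit vector $e$ and $f\in C^1$ with $|\nabla f|\le1$ and $|f|\le r_1/2$, such that $h=1-\<e,\nabla f\>$ vanishes near $0$ and $\int h\,d\nu\le\Lambda(\nu)+\eps$. In particular $[f]_\psi\le1$.

Take the drift \eqref{bad} with $a=0$. By (ii), $\<e,\nabla P_tf(0)\>\le e^{-\lambda t}$. On the other hand, the derivative of $X_t^x$ at $x=0$ in the direction $e$ is $j_te$, where
$$j_t=\exp\int_0^t\big(-2K_2+(K_1+2K_2)\chi'(\<e,X^0_s\>)\big)\,ds\le e^{K_1t}.$$
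Thus, as $t\to0$,
$$\<e,\nabla P_tf(0)\>=\Ee\big[j_t(1-h(X^0_t))\big]\ge1+K_1t+o(t)-e^{K_1t}\,\Ee h(X^0_t).$$
Choose a smooth $\varphi\ge h$ that vanishes near $0$, is constant outside a compact set, and satisfies $\int\varphi\,d\nu\le\int h\,d\nu+\eps$. By Dynkin's formula, $t^{-1}\Ee\varphi(X^0_t)\to\int\varphi\,d\nu$. Comparing the terms of order $t$, we find $K_1+\lambda\le\Lambda(\nu)+2\eps$. Now let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th1}${\rm(b)}]
Let $e$ attain the minimum $\Lambda^*=\Lambda^*(\nu)\le K_1$. Then $\<e,Z_t\>=at+C_t$, where $a\in\R$ and $C$ is a compound Poisson process of rate $\Lambda^*$. For the drift \eqref{bad}, $\<e,X_t\>$ solves a scalar equation driven by $C$, whose drift equals $K_1s$ for $s$ near $0$. By uniqueness, $\<e,X^{he}_t\>\ge\<e,X^0_t\>$ for $h>0$. If $C$ does not jump in $[0,t]$ and $h$ is small, these two numbers are $he^{K_1t}$ and $0$. Testing against the $1$-Lipschitz function $(\<e,\cdot\>\wedge1)\vee(-1)$, we get
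$$W_1(\delta_{he}P_t,\delta_0P_t)\ge he^{(K_1-\Lambda^*)t}\ge h$$
for each $t$ and all small $h>0$. This contradicts \eqref{W1}.
\end{proof}

\section{Contraction for differentiable drifts}\label{s4}

In this section the assumptions of Theorem \ref{th2} are in force. For a unit vector $\theta$, let
$$C(\theta,\eps)=\big\{z:\ 0<|z|\le\eps,\ \big|z/|z|-\theta\big|\le\eps\big\}.$$
The directions $\theta$ with $\nu(C(\theta,\eps))=\infty$ for all $\eps>0$ span $\R^d$. Indeed, if they were all orthogonal to a unit vector $e$, then by compactness every cone $\{|\<e,z\>|\ge a|z|\}$ would have finite mass. We fix a basis $\theta_1,\ldots,\theta_d$ of such directions, and $c_0\in(0,1/4]$ such that
\begin{equation}\label{c0}
\max_i|\<e,\theta_i\>|\ge4c_0\quad\text{for all }|e|=1 .
\end{equation}

To treat both cases together, let $\mathscr D=\{\R^d\}$ and $B_*=\R^d$ under (S1). Under (S2), let $\mathscr D$ consist of the closed balls centred at $0$. On each $D\in\mathscr D$, $\nabla b$ is uniformly continuous and bounded, say by $L_D$. Let $\tau_D=\inf\{s:X_s\notin D\}$. By \eqref{sync} and non-explosion, for all $B\in\mathscr D$ and $T>0$,
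\begin{equation}\label{tight}
\inf_{D\in\mathscr D,\,D\supset B}\ \sup_{x\in B}\ \Pp^x(\tau_D\le T)=0 .
\end{equation}

The Jacobian matrix $V_s=\nabla_xX^x_s$ solves $V_s'=\nabla b(X_s)V_s$ with $V_0=I$. Hence $|V_tV_s^{-1}|\le e^{K_1(t-s)}$ for $s\le t$, and $|V_s^{-1}|\le e^{L_Ds}$ for $s\le\tau_D$. Let $f\in C^1$ be bounded with $|\nabla f|\le1$, and fix $t>0$. Then $w_s=\nabla P_{t-s}f$ is jointly continuous in time and space, $|w_s|\le e^{K_1(t-s)}$, and
\begin{equation}\label{mart}
N_s=V_s^\top w_s(X_s)=\Ee\big[V_t^\top\nabla f(X_t)\,\big|\,\mathscr F_s\big],\quad0\le s\le t,
\end{equation}
is a c\`adl\`ag martingale bounded by $e^{K_1t}$. We call $(f_n)\subset C^1(\R^d)$ a \emph{null sequence} if $|\nabla f_n|\le1$ and $\|f_n\|_\infty\to0$.

\subsection{A commutation estimate}

We first show that the drift cannot amplify the gradient of a uniformly small function.

\begin{lemma}\label{l-comm}
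For every null sequence $(f_n)$, every $B\in\mathscr D$ and every $T>0$,
$$\lim_{n\to\infty}\ \sup_{t\le T,\ x\in B}\big|\nabla P_tf_n(x)-P_t(\nabla f_n)(x)\big|=0 .$$
\end{lemma}

\begin{proof}
Fix $t\le T$, $x\in B$, $f=f_n$ and $D\in\mathscr D$ containing $B$. Put $\tau=\tau_D\wedge t$ and $C_T=e^{K_1T}$.

\emph{Step $1$.} Let $X_{s,t}(p)$ be the value at time $t$ of the solution that starts from $p$ at time $s$. The process $X-Z$ solves an ordinary differential equation for each path of $Z$. By the Alekseev--Gr\"obner formula for this equation, $s\mapsto X_{s,t}(X_s+z)$ is absolutely continuous for each $z\in\R^d$, with derivative
$$-(\nabla X_{s,t})(X_s+z)\,\big(b(X_s+z)-b(X_s)\big).$$
We compose with $f$, integrate over $[0,\tau]$ and use the strong Markov property. This gives
\begin{equation}\label{AG}
P_tf(x+z)-\Ee P_{t-\tau}f(X_\tau+z)=\Ee\int_0^\tau\big\<w_s(X_s+z),b(X_s+z)-b(X_s)\big\>\,ds .
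\end{equation}
Let $\theta$ be one of the $\theta_i$. Taking $z=h\theta$, dividing by $h$ and letting $h\to0$, we get
\begin{equation}\label{AG2}
\big\<w_0(x)-\Ee w_\tau(X_\tau),\theta\big\>=\Ee\int_0^\tau\big\<w_s(X_s),\nabla b(X_s)\theta\big\>\,ds=:I .
\end{equation}

\emph{Step $2$.} The jumps of the martingale \eqref{mart} are $V_s^\top\big(w_s(X_{s-}+\Delta Z_s)-w_s(X_{s-})\big)$, and $\Ee\sum_s|\Delta N_s|^2\le C_T^2$. By the compensation formula,
\begin{equation}\label{energy}
\Ee\int_0^\tau\!\!\int|w_s(X_s+z)-w_s(X_s)|^2\,\nu(dz)\,ds\le C_T^2e^{2L_DT}.
\end{equation}

\emph{Step $3$.} Given $\eps>0$, choose $\eta>0$ such that $\Gamma=C(\theta,\eps)\cap\{|z|\ge\eta\}$ has mass $\nu(\Gamma)\ge\eps^{-2}$. For $p\in D$ and $z\in\Gamma$,
$$\big|b(p+z)-b(p)-|z|\nabla b(p)\theta\big|\le\varpi(\eps)|z|,$$
where $\varpi$ depends only on $b$ and $D$, and $\varpi(0+)=0$. The left side of \eqref{AG} is at most $2\|f\|_\infty$ in absolute value. Dividing \eqref{AG} by $|z|$, we find for $z\in\Gamma$ that
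$$\Big|\Ee\int_0^\tau\big\<w_s(X_s+z),\nabla b(X_s)\theta\big\>\,ds\Big|\le\frac{2\|f\|_\infty}\eta+TC_T\varpi(\eps).$$
Average over $z\in\Gamma$ with respect to $\nu/\nu(\Gamma)$. By the Cauchy--Schwarz inequality and \eqref{energy},
$$|I|\le\frac{2\|f\|_\infty}\eta+TC_T\varpi(\eps)+\eps\sqrt T\,L_DC_Te^{L_DT}.$$
Moreover, $|w_\tau(X_\tau)-\nabla f(X_t)|\le2C_T\I_{\{\tau_D\le T\}}$. We insert both bounds in \eqref{AG2}, let $n\to\infty$, then $\eps\to0$, and finally use \eqref{tight}. Since the $\theta_i$ form a basis, the lemma follows.
\end{proof}

\subsection{Strict contraction at small distances}

Set $T_0=1+K_2^{-1}\big(K_1+\log(4/c_0)\big)$ and $T=2T_0$.

\begin{proposition}\label{p-LY}
There are $\vartheta\in(0,1)$ and $\delta\in(0,l_0]$ such that $\Lip P_Tf\le\vartheta$ whenever $\Lip f\le1$ and $\|f\|_\infty\le\delta$.
\end{proposition}

\begin{proof}
By mollification it suffices to consider $f\in C^1$. We first show that for some $\vartheta_0<1$ and all small $\delta$,
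\begin{equation}\label{local}
|\nabla P_tf(x)|\le\vartheta_0,\quad x\in B_*,\ t\in[T_0,T].
\end{equation}
Suppose not. Then there are a null sequence $(f_n)$, points $x_n\in B_*$ and times $t_n\in[T_0,T]$ with $\liminf_n|\nabla P_{t_n}f_n(x_n)|\ge1$. In Steps 1 and 2, the objects $X,V,w,N$ correspond to $(x_n,t_n,f_n)$, and limits are taken as $n\to\infty$.

\emph{Step $1$.} We prove that, along a subsequence and for some unit vector $e$,
\begin{equation}\label{rigid}
\sup_{s\le T_0}|V_s^\top e-e|\to0\quad\text{in probability.}
\end{equation}
By Lemma \ref{l-comm}, along a subsequence $\Ee\nabla f_n(X_{t_n})$ converges to a unit vector $e$. As $|\nabla f_n|\le1$, it follows that $\nabla f_n(X_{t_n})\to e$ in $L^2$. By Doob's inequality, the martingale $P_{t_n-s}(\nabla f_n)(X_s)$ tends to $e$ in probability, uniformly in $s\le t_n$. By Lemma \ref{l-comm} and \eqref{tight}, so does $w_s(X_s)$. Since all these quantities are bounded,
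\begin{equation}\label{close}
\sup_{s\le T_0}|N_s-V_s^\top e|\to0\quad\text{in }L^2 .
\end{equation}
Let $D\in\mathscr D$ contain $B_*$, and let $\tau=\tau_D\wedge T_0$. The map $s\mapsto V_{s\wedge\tau}$ is Lipschitz with constant $C_D=L_De^{K_1T_0}$. For $k\ge1$ put $s_j=(jT_0/k)\wedge\tau$. By the orthogonality of martingale increments and \eqref{close},
$$\limsup_n\Ee|N_\tau-N_0|^2=\limsup_n\sum_{j=1}^k\Ee|N_{s_j}-N_{s_{j-1}}|^2\le\frac{C_D^2T_0^2}k .$$
As $k$ is arbitrary, Doob's inequality gives $\sup_{s\le\tau}|N_s-N_0|\to0$ in $L^2$. Now \eqref{rigid} follows from \eqref{close} and \eqref{tight}.

\emph{Step $2$.} We show that \eqref{rigid} contradicts the dissipativity of $b$. Let $A=l_0/c_0$. Choose $D\in\mathscr D$ with $\Pp^x(\tau_D>T_0)\ge1/2$ for all $x\in B_*$, and let $D'\in\mathscr D$ be its closed $4Ae^{K_1T_0}$-neighbourhood. By \eqref{c0}, take $i$ with $|\<e,\theta_i\>|\ge4c_0$. There are arbitrarily small $\eta\in(0,A)$ for which
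$$\Gamma=C(\theta_i,c_0)\cap\{\eta\le|z|\le2\eta\}$$
has positive mass. We fix such an $\eta$ below, independently of $n$. On $\Gamma$, the function $\<e,z\>$ has constant sign and $|\<e,z\>|\ge3c_0|z|$.

Let $k=\lceil A/\eta\rceil$. Let $(s_j,z_j)$, $1\le j\le k$, be i.i.d.\ with law $ds\,\nu(dz)/\nu(\Gamma)$ on $[0,1]\times\Gamma$, and independent of $Z$. Then $A\le\sum_j|z_j|\le4A$. For $0\le j\le k$, let $X^{(j)}$ be the solution from $x_n$ driven by
$$Z^{(j)}=Z+\sum_{l\le j}z_l\I_{[s_l,\infty)},$$
and let $V^{(j)}$ be its Jacobian matrix. The law of $Z^{(j)}$ has density $M(M-1)\cdots(M-j+1)/\nu(\Gamma)^j$ with respect to that of $Z$, where $M$ counts the jumps in $[0,1]\times\Gamma$. This density does not depend on $n$. Hence \eqref{rigid} holds for every $V^{(j)}$.

Consider the event that $X^{(0)}$ stays in $D$ up to time $T_0$. On this event all the $X^{(j)}$ stay in $D'$, by \eqref{sync}. The paths $X^{(j)}$ and $X^{(j-1)}$ differ by $z_j$ at time $s_j$, and afterwards they solve the same equation. Since $\nabla b$ is uniformly continuous on $D'$, we can fix $\eta$ so small that
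$$\big|X^{(j)}_{T_0}-X^{(j-1)}_{T_0}-V^{(j-1)}_{T_0}(V^{(j-1)}_{s_j})^{-1}z_j\big|\le c_0|z_j|/2 .$$
Writing $V$ for $V^{(j-1)}$, we also have
$$\big|\<e,V_{T_0}V_{s_j}^{-1}z_j-z_j\>\big|=\big|\<V_{T_0}^\top e-V_{s_j}^\top e,V_{s_j}^{-1}z_j\>\big|\le2e^{L_{D'}}|z_j|\sup_{s\le T_0}|V_s^\top e-e|.$$
By \eqref{rigid}, for large $n$ and with positive probability, the above event occurs and the last bound is at most $c_0|z_j|/2$ for all $j$. Summing over $j$, we then obtain
$$\big|\<e,X^{(k)}_{T_0}-X^{(0)}_{T_0}\>\big|\ge2c_0\sum_j|z_j|\ge2l_0 .$$
However, \eqref{sync} gives $|X^{(k)}_1-X^{(0)}_1|\le4Ae^{K_1}$, and hence
$$|X^{(k)}_{T_0}-X^{(0)}_{T_0}|\le l_0\vee\big(4Ae^{K_1-K_2(T_0-1)}\big)=l_0 .$$
This contradiction proves \eqref{local}, and with it the proposition under (S1).

\emph{Step $3$.} Assume (S2). By Lemma \ref{l-comm} we can decrease $\delta$ so that, in addition, $|\nabla P_tf|\le e^{K_3T_0/2}$ on $B_*$ for all $t\le T$. For $x\in\R^d$, let $\tau$ be the minimum of $T$ and the entrance time of $X^x$ in $B_*$. Then $|V_\tau|\le e^{-K_3\tau}$, so optional stopping in \eqref{mart} gives
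$$|\nabla P_Tf(x)|\le\Ee\big[e^{-K_3\tau}|\nabla P_{T-\tau}f(X_\tau)|\big].$$
The integrand is at most $\vartheta_0$ if $\tau\le T_0$, and at most $e^{-K_3T_0/2}$ otherwise.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}

Let $T,\vartheta,\delta$ be as in Proposition \ref{p-LY}.

\begin{lemma}\label{l-irr}
There are $p,C>0$ such that, whenever $|x-y|\le2l_0$, some coupling $(X_T,Y_T)$ of $\delta_xP_T$ and $\delta_yP_T$ satisfies
$$\Pp(|X_T-Y_T|\le\delta/2)\ge p,\qquad\Ee|X_T-Y_T|\le C .$$
\end{lemma}

\begin{proof}
Let $\rho=\delta e^{-K_1T}/6$. Choose $\eta>0$ such that each set $\Gamma_i=C(\theta_i,c_0(1\wedge\rho))\cap\{|z|\ge\eta\}$ has positive mass, and let $\Gamma=\bigcup_i\Gamma_i$. If $|u|\ge\rho$, then by \eqref{c0} there are an index $i$ and a sign such that, for all $z\in\Gamma_i$,
$$|u\pm z|^2\le|u|^2-6c_0|u||z|+c_0|u||z|\le(|u|-2c_0\eta)^2 .$$

Drive $X$ and $Y$ by noises whose jumps in $\Gamma$ are independent and whose remaining parts coincide. Then $U=X-Y$ jumps at the times of a Poisson process of rate $2\nu(\Gamma)$. Its jumps have length at most $\rho$. They are i.i.d.\ and independent of these times and of the common noise. Between jumps, $|U|$ grows at rate at most $K_1l_0$. This gives the bound on $\Ee|U_T|$.

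Call a jump good if $|U|<\rho$ just before it, or if it decreases $|U|$ by at least $2c_0\eta$. Given the jump times, the common noise and the earlier jumps, each jump is good with probability at least $\min_i\nu(\Gamma_i)/(2\nu(\Gamma))$. Fix an integer $k\ge l_0/(c_0\eta)$ and $t_0\in(0,T]$ with $K_1l_0t_0\le\rho$. With probability at least some $p>0$ independent of $x$ and $y$, there are exactly $k$ jumps in $[0,t_0]$, all of them good, and none in $(t_0,T]$.

On this event $|U_{t_0}|\le3\rho$. Indeed, if $|U|\ge\rho$ before every jump, then $|U_{t_0}|\le2l_0-2kc_0\eta+\rho\le\rho$. Otherwise, $|U|\le2\rho$ right after the last jump before which $|U|<\rho$, and from then on it grows by at most $\rho$. By \eqref{sync}, $|U_T|\le3\rho e^{K_1T}=\delta/2$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th2}$]
Consider the modulus $\omega(r)=r\wedge\delta+\eps r$, where $\eps>0$ is so small that
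$$\vartheta(1+2\eps)+\eps e^{K_1T}\le(1+\vartheta)/2,\qquad\eps C\le p\delta/4 .$$
Let $f$ be bounded with $[f]_\omega\le1$. Put $r=|x-y|$ and $\Delta=|P_Tf(x)-P_Tf(y)|$. We distinguish three cases.

(a) $r\le\delta$. The function $f_2(u)=\inf_v(f(v)+\eps|u-v|)$ is $\eps$-Lipschitz, and $f_1=f-f_2$ satisfies $0\le f_1\le\delta$ and $\Lip f_1\le1+2\eps$. We apply Proposition \ref{p-LY} to $f_1$ and \eqref{sync} to $f_2$, and get $\Delta\le\frac{1+\vartheta}2\,\omega(r)$.

(b) $\delta<r\le2l_0$. By Lemma \ref{l-irr}, $\Delta\le\delta-p\delta/2+\eps C\le(1-p/4)\,\omega(r)$.

(c) $r>2l_0$. With $\kappa=\frac12\vee e^{-K_2T}$, \eqref{sync} gives
$$\Delta\le\delta+\eps\kappa r\le\frac{\delta+2\eps\kappa l_0}{\delta+2\eps l_0}\,\omega(r).$$

Therefore $[P_Tf]_\omega\le\vartheta_1[f]_\omega$ for some $\vartheta_1<1$. Since $\eps r\le\omega(r)\le(1+\eps)r$, iteration and \eqref{sync} yield
$$\Lip P_tf\le(1+\eps^{-1})e^{K_1T}\vartheta_1^{\lfloor t/T\rfloor}\Lip f .$$
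By \eqref{dual}, this proves \eqref{W1}.
\end{proof}

\section{Proofs of the examples}\label{s5}

\begin{proof}[Proof of Example $\ref{ex-holder}$]
The density of $\nu$ is even and decreasing in $|z|$, so $J(s)=\nu(\{|z|>s/2\})\asymp s^{-\alpha}\log(1/s)$. Let $b_\eps(x)=x(\eps^2+x^2)^{-\alpha/2}-x$. Then
$$\beta(\eps^2+x^2)^{-\alpha/2}-1\le b_\eps'(x)\le|x|^{-\alpha}-1 .$$
Hence $b_\eps(y+r)-b_\eps(y)\le2r^\beta/\beta-r$ for $r>0$. The drift condition therefore holds with $K_1=2/\beta$, $K_2=1/2$ and $l_0=(4/\beta)^{1/\alpha}$.

The process $Z$ is the sum of its jumps. Let $S_t=\sum_{s\le t}|\Delta Z_s|$. For small $u>0$,
$$\Pp(S_t>u)\le t\int\Big(1\wedge\frac{|z|}u\Big)\,\nu(dz)\le Ctu^{-\alpha}\log(1/u).$$
Put $\ell(t)=(t\log(1/t))^{1/\alpha}$. If $A$ is large and then $t_0$ is small, we get $\Pp(S_t\le A\ell(t))\ge1/2$ for $t\le t_0$. Since $\operatorname{sgn}(x)b_\eps(x)\le|x|^\beta$, the quantity $M_t=\sup_{s\le t}|X^0_s|$ satisfies $M_t\le S_t+tM_t^\beta$. Thus $M_t\le(2S_t)\vee(2t)^{1/\alpha}$. After decreasing $t_0$, we have $\Pp(|X^0_t|\le2A\ell(t))\ge1/2$ for all $t\le t_0$ and $\eps>0$. By Jensen's inequality,
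\begin{align*}
\liminf_{h\downarrow0}\frac{W_1(\delta_hP^\eps_1,\delta_0P^\eps_1)}h&\ge\Ee\exp\int_0^1b_\eps'(X^0_t)\,dt\\
&\ge\exp\Big(-1+\frac\beta2\int_0^{t_0}\big(\eps^2+4A^2\ell(t)^2\big)^{-\alpha/2}dt\Big).
\end{align*}
The right side tends to infinity as $\eps\to0$, because $\int_0\frac{dt}{t\log(1/t)}=\infty$.
\end{proof}

\begin{proof}[Proof of Example $\ref{ex-lac}$]
In (b), a line through the origin contains at most two atoms of $\nu$. So $\Lambda^*(\nu)=\infty$ in both cases.

Let $S^j$, $j\ge1$, be independent random walks on $\mathbb Z$ that start at $0$ and jump to each neighbour at rate $1$. Then $Z=\sum_ja_jS^j$ in (a) and $Z=\sum_jz_jS^j$ in (b). Consider the event
$$E_t=\{|S^j_s|<2^j\text{ for all }j\ge1\text{ and }s\le t\}.$$
The function $\cos(\pi k/2^{j+1})$ vanishes at $k=\pm2^j$. It is an eigenfunction of the generator of $S^j$ with eigenvalue $-\lambda_j$, where $\lambda_j=2-2\cos(\pi/2^{j+1})\le\pi^2/4^{j+1}$. By optional stopping,
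$$\Pp(E_t)\ge\prod_je^{-\lambda_jt}\ge e^{-\pi^2t/12}.$$
With $a_0=1$, the numbers $\eps_n=\sum_{j>n}2^ja_j$ satisfy $\eps_n\le a_n/20$ for $n\ge0$, and $\eps_n/a_n\to0$.

In each case we construct two solutions with initial distance $h$ whose last coordinates stay ordered. On $E_t$, these coordinates will lie in $[-1,1]$ and differ by $he^t$ at time $t$. Then \eqref{grow} follows by testing against $(x_d\wedge1)\vee(-1)$.

(a) Let $F_n=\{\sum_{j\le n}k_ja_j:k_j\in\mathbb Z,\ |k_j|<2^j\}\subset a_n\mathbb Z$, and consider the intervals
$$I_{n,p}=[p+a_n/4,\,p+3a_n/4],\quad n\ge1,\ p\in F_n .$$
Those of level $n$ have distance at least $a_n/4$ from $F_n$, and those of higher level lie within $\eps_n$ of $F_n$. Hence all of them are disjoint. On $I_{n,p}$, let $b_0$ be the continuous function that vanishes at the endpoints, has slope $1$ on the middle half and has slope $-1$ on the rest. Put $b_0=0$ elsewhere, and
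$$b(x)=b_0(x)-(x-1)^++(-x-1)^+ .$$
Then $b$ is $1$-Lipschitz and $|b(x)+x|\le2$, so $b\in\mathscr B(1,1/2,8)$.

Given $t$, choose $n$ and $h>0$ with $(h+\eps_n)e^t<a_n/8$. For $u\in\{0,h\}$, let $Y^u$ solve
$$Y^u_s=u+\sum_{j>n}a_jS^j_s+\int_0^sY^u_r\,dr .$$
On $E_t$, Gronwall's inequality gives $|Y^u_s|<a_n/8$ for $s\le t$. Therefore $a_n/2+\sum_{j\le n}a_jS^j_s+Y^u_s$ always lies in the middle half of an interval of level $n$, where the drift equals $Y_s^u$. So it is the solution of \eqref{sde} starting from $a_n/2+u$. Finally, $Y^h_t-Y^0_t=he^t$, and scalar solutions stay ordered by uniqueness.

(b) We use a function of the type found by Whitney \cite{Wh}; a similar L\'evy measure appears in \cite{K1}. For $j\ge1$, choose an $a_{j-1}$-periodic $g_j\in C^1(\R)$ such that
$$g_j=ka_j^2\quad\text{on }[ka_j-a_j/4,\,ka_j+a_j/4]\quad\text{for all integers }|k|<2^j .$$
Since $2^ja_j\le a_{j-1}/20$, this can be done with $|g_j|\le2^ja_j^2$ and $|g_j'|\le Ca_j$, where $C$ is an absolute constant. Then $g=\sum_jg_j$ has a bounded and uniformly continuous derivative. Write $Z=(Z^1,Z^2)$. On $E_t$ we have $g_j(Z^1_s)=a_j^2S^j_s$, and so $Z^2_s=g(Z^1_s)$ for $s\le t$.

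Take $\chi\in C^\infty(\R)$ with $\chi(s)=s$ on $[-1,1]$ and with $\chi'$ compactly supported, and set
$$b(x_1,x_2)=\big(\chi(x_1)-x_1,\ \chi(x_2)-x_2+\chi(x_2-g(x_1))\big).$$
This drift satisfies (S1), and $b(x)+x$ is bounded, so \eqref{drift} holds with suitable constants. On $E_t$, for $0\le h\le e^{-t}/2$, the solution starting from $(0,h)$ is $Z_s+(0,he^s)$. For every path of $Z$, the first coordinate does not depend on $h$, and so the second one increases with $h$.
\end{proof}

\section{Appendix: Properties of $\Lambda(\nu)$}

\begin{proof}[Proof of Proposition $\ref{p-L}$]
(1) The first identity is close to the appendix of \cite{LW}. Let $N$ be a Lebesgue null set that carries the singular part of $\nu$. By Fubini's theorem, $(\delta_x*\nu)(N)=0$ for almost every $x$. For such $x$,
$$[\nu\wedge(\delta_x*\nu)](\R^d)\le\nu(N^c)=\nu^{\rm ac}(\R^d).$$
Hence $\liminf_{s\to0}J(s)\le\nu^{\rm ac}(\R^d)$.

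Now let $\rho\ge0$ be integrable with $\rho(z)\,dz\le\nu$. By the continuity of translations in $L^1$, $\liminf_{s\to0}J(s)\ge\|\rho\|_1$. If $|\nabla g|\le1$, $|g|\le\delta$ and $\varphi\in C^1_c(\R^d)$, integration by parts gives
$$\Big|\int\<e,\nabla g\>\rho\,dz\Big|\le\|\rho-\varphi\|_1+\delta\|\nabla\varphi\|_1 .$$
Letting $\delta\to0$ and then $\varphi\to\rho$ in $L^1$, we get $\Lambda(\nu)\ge\|\rho\|_1$. The supremum of $\|\rho\|_1$ over all such $\rho$ is $\nu^{\rm ac}(\R^d)$.

The choice $g=\zeta(\<e,\cdot\>)$ with $|\zeta|\le\delta$, $0\le\zeta'\le1$ and $\zeta'(0)=1$ shows that $\Lambda(\nu)\le\Lambda^*(\nu)$. If $\nu=\nu^{\rm ac}$, then $\Lambda^*(\nu)=\nu(\R^d)$, so both inequalities are equalities.

Let $d=1$, and take an open set $O\supset N\cup\{0\}$ of length at most $\delta$. Given $\eps>0$, choose a continuous function $h$ with $0\le h\le\I_O$ that equals $1$ near $0$ and satisfies $\int_N(1-h)\,d\nu\le\eps$. With $g(z)=\int_0^zh$ we obtain $\Lambda_\delta(\nu)\le\nu^{\rm ac}(\R)+\eps$.

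(2) For unit vectors $e,\theta$ and $|v|\le1$,
$$\<e,v\>\le\<e,\theta\>\<\theta,v\>+\sqrt{1-\<e,\theta\>^2}\le\<e,\theta\>\<\theta,v\>+1-\tfrac12\<e,\theta\>^2 .$$
Put $\rho_n=(\rho\wedge n)\I_{[1/n,n]}(r)$, and take $v=\nabla g(r\theta)$, so that $\<\theta,v\>=\partial_r[g(r\theta)]$. For $\varphi\in C^1_c(S^{d-1}\times(0,\infty))$, integration by parts in $r$ gives
$$\Lambda_\delta(\nu)\ge\frac12\min_{|e|=1}\iint\<e,\theta\>^2\rho_n\,dr\,d\sigma-\|\rho_n-\varphi\|_1-\delta\|\partial_r\varphi\|_1,$$
where the norms are those of $L^1(dr\,d\sigma)$. Let $\delta\to0$, then $\varphi\to\rho_n$, and then $n\to\infty$. The last limit commutes with the minimum, since the integrals form an increasing sequence of continuous functions of $e$ on a compact set.
\end{proof}

\end{document}
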